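# A short proof of scattering near homogeneous equilibria of the Hartree–Fock equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collot, Danesi, de Suzzoni and Malézé proved that, in dimension $d\ge4$, small perturbations at critical regularity of suitable homogeneous Hartree–Fock equilibria scatter. We give a short proof under slightly weaker hypotheses. In a basis of plane-wave orbitals, the ordinary Duhamel map is a contraction, and only one Strichartz norm is needed. The interaction with the background, exchange term included, is controlled by the one-dimensional Plancherel theorem.

## 1. Introduction

### The theorem

Let $w$ be a real, even, finite measure on $\mathbb R^d$, with total variation $\|w\|$. The Hartree–Fock equation for a random field $X(t,x)\in L^2(\Omega)$ is
$$
i\partial_tX=-\Delta X+(w*\mathbb E|X|^2)X-\int \mathbb E\big[\overline{X(x+z)}X(x)\big]X(x+z)\,w(dz).\tag{1}
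$$
We use the unitary Fourier transform and write $D=-i\nabla$. Given $0\le f\in L^2(\mathbb R^d)$, put
$$
g=f^2,\qquad \tilde\theta=-(2\pi)^{d/2}\,\hat w*g,\qquad \theta(\xi)=|\xi|^2+w(\mathbb R^d)\|g\|_{1}+\tilde\theta(\xi),\qquad S(t)=e^{-it\theta(D)}.
$$
The homogeneous equilibrium is the Wiener integral
$$Y_f(t,x)=\int f(\xi)e^{i(\xi\cdot x-t\theta(\xi))}\,dW(\xi).$$
Throughout, $s=\frac d2-1$ and $M=\|\nabla^3\tilde\theta\|_\infty$.

**Theorem.** *For each $d\ge4$ there is $c_d>0$ with the following property. Assume that*

* **(H1)** *$\langle z\rangle w$ is a finite measure, $g\in W^{3,1}$, and $\langle\xi\rangle^{2s}g\in W^{1,1}$;*
* **(H2)** *$\tilde\theta\in C^{d+2}\cap W^{d+2,\infty}$, and $\nabla^2\theta\ge\lambda\,\mathrm{Id}$ for some $\lambda>0$;*
* **(H3)** *$\|\langle z\rangle w\|\,\|\nabla g\|_{W^{2,1}}\le c_d\,\lambda^2/(\lambda+M)$.*

*Then there is $\delta>0$ such that, whenever*
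$$\|Z_0\|_{L^2(\Omega;H^s)}+\|Z_0\|_{L^{2d/(d+2)}(\mathbb R^d;L^2(\Omega))}\le\delta,$$
*equation (1) has a solution $X=Y_f+Z$ with $Z\in C(\mathbb R;L^2(\Omega;H^s))$ and $Z(0)=Z_0$. Moreover, there are $Z_\pm\in L^2(\Omega;H^s)$ such that*
$$\|X(t)-Y_f(t)-S(t)Z_\pm\|_{L^2(\Omega;H^s)}\to0\qquad(t\to\pm\infty).$$

This contains Theorem 1.1 of Collot, Danesi, de Suzzoni and Malézé [5]. They assume in addition that $g\in W^{3,\infty}$, $\tilde\theta\in W^{4,1}$ and $\langle\xi\rangle^{2\lceil s\rceil}g\in W^{2,1}$.

In [5] the threshold in (H3) is an unspecified function of $(M,\lambda)$. The monotonicity stated for it there appears to be that of its reciprocal, but both readings are covered. Indeed, $\|\nabla^j\tilde\theta\|_\infty\le\|w\|\|\nabla^jg\|_1$ for $j=2,3$. So if the left side of (H3) is below a small dimensional constant, then (H3) holds with $\lambda=1$ and $M\le1$. Any positive function bounded by that constant is therefore also an admissible threshold.

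### Earlier work

Without the exchange term, stability results are due to Lewin and Sabin [12], Chen, Hong and Pavlović [3], Collot and de Suzzoni [6], Hadama [9], and Borie, Hadama and Sabin [1].

With the exchange term, the first result is [5]. Recently Nguyen and You [13] proved phase mixing and scattering in $d\ge3$, with a small exchange potential and no smallness of the direct potential. They require high regularity and localisation of the data, so their result does not contain the theorem above. I know of no proof of that theorem other than the one in [5].

### What is new

The contribution is the proof, which differs from [5] in three ways.

1. **Scalar orbitals.** We replace $\Omega$ by a measure space on which the equilibrium is a family of plane waves. We then take all spatial norms orbital by orbital. Only scalar inequalities are needed, and one Strichartz norm replaces the four norms on $Z$ in [5]. The low-frequency condition becomes a weighted $L^2$ norm conserved by $S(t)$. This removes the duality and interpolation arguments of [5, Props. 4.3, 5.3, 6.2].

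2. **An integrable response kernel.** In [5, Lemma 4.1, Prop. 4.4] the linear response is split into Dirac and principal-value parts and bounded uniformly in the separation $z$ of the two points. The equation only sees $z$ through the measure $|w|+\|w\|\delta_0$, so we work in $L^2$ of that measure. The response kernel has $L^1_t$ norm $O(\langle z\rangle^{1/2})$. Young's inequality and the first moment of $w$ then suffice.

3. **One unknown.** In [5] one solves a system for $Z$ and its correlation function, after inverting the linear part in two stages. Here we iterate Duhamel's formula for $Z$ alone.

Several ingredients are inherited. The correlation function, its $L^2_t\dot H^{-1/2}$ norm, and the gain of half a derivative by averaging come from [5, 6]. The cancellation $g(\xi+\zeta)-g(\xi)$ and time-integrable kernels for the direct term appear in [12, 13]. The Strichartz pair is the classical one for cubic NLS [2], and its relevance at positive density is pointed out in [1].

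The proof uses the Sobolev, Hardy–Littlewood–Sobolev and Riesz–Thorin theorems. Beyond these, the only result we quote is the scalar Kato–Ponce inequality [8, Theorem 1]:
$$
\|uv\|_{W^{s,p}}\lesssim\|u\|_{W^{s,p_1}}\|v\|_{q_1}+\|u\|_{p_2}\|v\|_{W^{s,q_2}},\qquad \frac1p=\frac1{p_j}+\frac1{q_j},\tag{2}
$$
for Bessel potential spaces with all Lebesgue exponents in $(1,\infty)$. Section 7 is not needed for the theorem. It shows that the solution is unique in $C_tL^2(\Omega;H^s)$, which confirms the expectation in [5, Remark 1.1].

We assume $w\neq0$, since otherwise the equation is linear. We treat $t\ge0$; negative times are handled identically. We write $L^p\mathcal A$ for $L^p(\mathbb R_+;\mathcal A)$. Implicit constants may depend on $d,f,w$, while $C_d$ depends only on $d$.

## 2. Reformulation

### Orbitals

The map $J:b\mapsto\int b\,dW$ is a linear isometry from $L^2(\mathbb R^d)$ into $L^2(\Omega)$. Almost all the values $Z_0(x)$ lie in a separable subspace of $L^2(\Omega)$. By adjoining at most countably many orthonormal vectors to the range of $J$, we extend it to an isometry
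$$J:L^2(\Lambda)\to L^2(\Omega),\qquad \Lambda=\mathbb R^d\sqcup\Lambda_0,$$
whose range contains that subspace. Here $\Lambda_0$ is countable and carries counting measure. No constant below depends on $\Lambda_0$.

Equation (1) and the norms in the theorem involve only the Hilbert structure of $L^2(\Omega)$. It therefore suffices to solve the problem with $\mathbb E$ replaced by $\int_\Lambda d\alpha$, and then to apply $J$. A field is now a family $(X_\alpha)_{\alpha\in\Lambda}$ of scalar functions, and the equilibrium is
$$
Y_\xi(t,x)=f(\xi)e^{i(\xi\cdot x-t\theta(\xi))}\quad(\xi\in\mathbb R^d),\qquad Y_\alpha=0\quad(\alpha\in\Lambda_0).
$$
Note that $\|Y(t)\|_{L^2(\Lambda;L^\infty)}=\|f\|_2$.

### The equation for the perturbation

Define
$$
B(u,v)(z,x)=\int_\Lambda\overline{u_\alpha(x+z)}\,v_\alpha(x)\,d\alpha,
$$
$$
N(V)u(x)=\int\big[V(0,x+z)u(x)-V(z,x)u(x+z)\big]\,w(dz).
$$
Then (1) reads $i\partial_tX=-\Delta X+N(B(X,X))X$.

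We have $B(Y,Y)(z,x)=\int g(\xi)e^{-i\xi\cdot z}d\xi$. Hence $N(B(Y,Y))$ is convolution with a finite measure, and its symbol is $\theta(\xi)-|\xi|^2$. So $Y$ solves (1), and $Y+Z$ solves (1) with $Z(0)=Z_0$ if
$$
Z=\Phi(Z):=S(t)Z_0+\mathcal D\big(N(V[Z])Y\big)+\mathcal D\big(N(V[Z])Z\big),\tag{3}
$$
where
$$
\mathcal DF(t)=-i\int_0^tS(t-\tau)F(\tau)\,d\tau,\qquad V[Z]=\Gamma Z+B(Z,Z),\qquad \Gamma Z=B(Y,Z)+B(Z,Y).
$$

### Spaces

Let $r=\frac{2d}{d-1}$, so that $r'=\frac{2d}{d+1}$. Let $\mu=|w|+\|w\|\delta_0$. This measure is even and finite, and
$$\int\big(a(0)+a(z)\big)\,|w|(dz)=\int a\,d\mu\qquad\text{for } a\ge0.$$
We use the spaces
$$
\mathcal H=L^2(\Lambda;H^s),\qquad \mathcal W=L^2(\Lambda;W^{s,r}),\qquad \mathcal F=L^2\big(\Lambda;W^{s,r'}\cap L^{2d/(d+3)}\big),
$$
$$
\mathcal E=L^2(\mu;E),\qquad\text{where}\quad \|v\|_E^2=\int\big(|\zeta|^{-1}+\langle\zeta\rangle^{2s}\big)|\hat v(\zeta)|^2d\zeta .
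$$
The involution $V^*(z,x)=\overline{V(-z,x+z)}$ is an isometry of $\mathcal E$, and $B(u,v)^*=B(v,u)$. In particular $V[Z]^*=V[Z]$.

The data belong to the Hilbert space $\mathcal K\subset\mathcal H$ with norm
$$
\|h\|_{\mathcal K}^2=\|h\|_{\mathcal H}^2+\int_{\mathbb R^d}\big\||D-\xi|^{-1}h_\xi\big\|_2^2\,d\xi .
$$
To see this, conjugate Sobolev's inequality by $e^{i\xi\cdot x}$. This gives, uniformly in $\xi$,
$$
\big\||D-\xi|^{-1}v\big\|_2\lesssim\|v\|_{2d/(d+2)},\qquad \big\||D-\xi|^{-1}v\big\|_{r'}\lesssim\|v\|_{2d/(d+3)}.\tag{4}
$$
The second bound uses $2d/(d+3)>1$. For $p\le 2$, Minkowski's inequality gives $\|h\|_{L^2(\Lambda;L^p)}\le\|h\|_{L^p(\mathbb R^d;L^2(\Lambda))}$. Therefore
$$\|Z_0\|_{\mathcal K}\lesssim\delta.\tag{5}$$

Elements of $\mathcal F$, and the fields $N(V)Y$ with $V\in\mathcal E$, lie in $L^2(\Lambda;L^2)$. All Duhamel integrals in Sections 3–6 are Bochner integrals in that space.

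## 3. Three standard tools

We include the proofs of these three lemmas, which use standard arguments.

**Lemma 1 (products).** *We have*
$$\|B(u,v)\|_{\mathcal E}\lesssim\|u\|_{\mathcal W}\|v\|_{\mathcal W},\qquad \|N(V)u\|_{\mathcal F}\lesssim\|V\|_{\mathcal E}\|u\|_{\mathcal W}.$$

*Proof.* Sobolev embedding gives $H^s\subset L^d$, $L^{r'}\subset\dot H^{-1/2}$, and $W^{s,r}\subset L^q$ for $r\le q\le2d$. Since $d\ge4$, this range contains $d$ and $2d/3$. Moreover,
$$
\frac12=\frac1r+\frac1{2d},\qquad \frac1{r'}=\frac1r+\frac1d=\frac12+\frac1{2d},\qquad \frac{d+3}{2d}=\frac12+\frac3{2d}.
$$
Thus (2) and Hölder's inequality give, for scalar functions,
$$
\|uv\|_E\lesssim\|uv\|_{H^s\cap L^{r'}}\lesssim\|u\|_{W^{s,r}}\|v\|_{W^{s,r}},\qquad \|uv\|_{W^{s,r'}\cap L^{2d/(d+3)}}\lesssim\|u\|_{H^s}\|v\|_{W^{s,r}}.
$$
All these norms are translation invariant. Integrate in $\alpha$ and $z$, using Cauchy–Schwarz and the finiteness of $\mu$. ∎

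**Lemma 2 (Strichartz).** *Uniformly over bounded intervals $I$,*
$$
\|S(t)h\|_{L^4\mathcal W}\lesssim\|h\|_{\mathcal H},\tag{6}
$$
$$
\Big\|\int_IS(-t)F(t)\,dt\Big\|_{\mathcal K}\lesssim\|F\|_{L^{4/3}(I;\mathcal F)}.\tag{7}
$$

*Proof.* We first show that $\|S(t)\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}$. For $|t|\le1$, write $S(t)=e^{it\Delta}e^{-it(\theta(D)+\Delta)}$. The second factor is uniformly bounded on $L^1$, because $\theta(D)+\Delta$ is convolution with a finite measure.

For $|t|\ge1$, it suffices to bound $\int e^{i(x\cdot\xi-t\theta(\xi))}\chi(\xi/R)\,d\xi$ uniformly in $x$ and $R\ge1$, where $\chi\in C_c^\infty$ and $\chi(0)=1$. By (H2) the phase has a unique critical point $\xi_0$. The substitution $\xi=\xi_0+|t|^{-1/2}\eta$ turns the integral into
$$|t|^{-d/2}\int e^{i\psi(\eta)}a(\eta)\,d\eta .$$
Here $a\in C_c^\infty$ has uniformly bounded derivatives, $|\nabla\psi(\eta)|\ge\lambda|\eta|$, and the derivatives of $\psi$ of orders $2,\dots,d+2$ are uniformly bounded. The operator
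$$(1+|\nabla\psi|^2)^{-1}(1-i\nabla\psi\cdot\nabla)$$
fixes $e^{i\psi}$. Its coefficients, and their derivatives up to order $d+1$, are $O(\langle\eta\rangle^{-1})$. After $d+1$ integrations by parts the integrand is $O(\langle\eta\rangle^{-d-1})$, which proves the claim.

Interpolation with the $L^2$ bound gives $\|S(t)\|_{L^{r'}\to L^r}\lesssim|t|^{-1/2}$. The Hardy–Littlewood–Sobolev inequality in time and the $TT^*$ identity then give
$$
\|S(t)v\|_{L^4L^r}\lesssim\|v\|_2,\qquad \Big\|\int_IS(-t)G(t)\,dt\Big\|_2\lesssim\|G\|_{L^{4/3}(I;L^{r'})}.
$$
Apply these with $v=\langle D\rangle^sh_\alpha$, with $G=\langle D\rangle^sF_\alpha$, and with $G=|D-\xi|^{-1}F_\xi$, using (4) in the last case. Take the $L^2(\Lambda)$ norm and exchange it with the time norm by Minkowski's inequality, which applies because $\frac43\le2\le4$. ∎

The next lemma is the Christ–Kiselev lemma [4], in the form of the embedding $V^p\subset U^q$ of Koch and Tataru [11].

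**Lemma 3 (time-dependent profiles).** *Let $1\le p<q<\infty$. Let $\mathcal B$ and $\mathcal A\subset\mathcal A_0$ be Banach spaces, with continuous inclusion. Let $T(t):\mathcal B\to\mathcal A_0$ be bounded linear maps such that $\|T(t)b\|_{L^q\mathcal A}\lesssim\|b\|_{\mathcal B}$. Suppose that $h:\mathbb R_+\to\mathcal B$ and $m\in L^p$ satisfy*
$$\|h(t')-h(t)\|_{\mathcal B}\le\|m\|_{L^p(t,t')}\qquad\text{for all }t<t'.$$
*Then $\|T(t)h(t)\|_{L^q\mathcal A}\lesssim\|h(0)\|_{\mathcal B}+\|m\|_p$.*

*Proof.* We may assume $\|m\|_p=1$. By repeated bisection, partition $\mathbb R_+$ into $2^n$ intervals, on each of which $\int|m|^p=2^{-n}$. On each interval let $h_n$ be the value of $h$ at the left endpoint. Then $h_0=h(0)$, and $h_n\to h$ uniformly.

The difference $h_{n+1}-h_n$ has at most $2^n$ nonzero steps, each of norm at most $2^{-n/p}$. Hence
$$\|T(h_{n+1}-h_n)\|_{L^q\mathcal A}\lesssim2^{n/q-n/p},$$
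which is summable. So $Th_n$ converges in $L^q\mathcal A$, with the stated bound. The limit is $Th$, because $Th_n\to Th$ pointwise in $\mathcal A_0$. ∎

## 4. The averaging lemma

For $\zeta\ne0$, put $\phi_\zeta(\xi)=\theta(\xi+\zeta)-\theta(\xi)$ and define
$$
A_\zeta b(t)=\int e^{-it\phi_\zeta(\xi)}\langle\xi\rangle^sf(\xi)\,b(\xi)\,d\xi,
$$
$$
K_\zeta(t,y)=\int e^{-it\phi_\zeta(\xi)}e^{iy\cdot\xi}\big(g(\xi+\zeta)-g(\xi)\big)\,d\xi .
$$
Let $\kappa=(\lambda+M)/\lambda^2$.

**Lemma 4.** *We have*
$$
\|A_\zeta\|_{L^2(\mathbb R^d)\to L^2(\mathbb R)}\lesssim|\zeta|^{-1/2},\tag{8}
$$
$$
\int_{\mathbb R}|K_\zeta(t,y)|\,dt\le C_d\,\kappa\,\|\nabla g\|_{W^{2,1}}\langle y\rangle^{1/2}.\tag{9}
$$

*Proof.* Choose orthonormal coordinates $\xi=(\xi_1,\xi')$ in which $\zeta=(|\zeta|,0)$. For fixed $\xi'$, the function
$$
\ell(\xi_1)=\frac{\phi_\zeta(\xi)}{|\zeta|}=\int_0^1\partial_1\theta(\xi+\tau\zeta)\,d\tau
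$$
satisfies $\ell'\ge\lambda$ and $|\ell''|\le M$. For a function $b$ of one variable, set $Pb(t)=\int_{\mathbb R} e^{-it\ell}\,b\,d\xi_1$. Taking $\ell$ as the variable of integration, Plancherel's theorem gives
$$
\|Pb\|_2^2=2\pi\int\frac{|b|^2}{\ell'}\,d\xi_1\le\frac{2\pi}\lambda\|b\|_2^2.\tag{10}
$$

*Proof of (8).* Let $g_s=\langle\xi\rangle^{2s}g$. Then $A_\zeta b(t)=\int P(\sqrt{g_s}\,b)(|\zeta|t)\,d\xi'$. By (10), Cauchy–Schwarz, and the inequality $\sup_{\xi_1}g_s\le\int|\partial_1g_s|\,d\xi_1$,
$$
\|A_\zeta b\|_2\lesssim|\zeta|^{-1/2}\int\big(\sup_{\xi_1}g_s\big)^{1/2}\|b(\cdot,\xi')\|_2\,d\xi'\le|\zeta|^{-1/2}\|\nabla g_s\|_1^{1/2}\|b\|_2 .
$$

*Proof of (9).* Let $a\in W^{2,1}(\mathbb R)\subset H^1(\mathbb R)$ and $b=e^{iy_1\xi_1}a$. One integration by parts gives $it\,Pb=P\big((b/\ell')'\big)$, and
$$\|(b/\ell')'\|_2\le \lambda^{-1}\|b'\|_2+M\lambda^{-2}\|b\|_2\le C\kappa\langle y\rangle\|a\|_{H^1}.$$
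Cauchy–Schwarz on $|t|\le R$ and on $|t|>R$ gives Carlson's inequality
$$\|Pb\|_1\le\sqrt2\,\big(R^{1/2}\|Pb\|_2+R^{-1/2}\|t\,Pb\|_2\big).$$
Take $R=\langle y\rangle/\lambda$ and apply (10) to both terms. With an absolute constant $C$, we obtain
$$\|Pb\|_1\le C\kappa\langle y\rangle^{1/2}\|a\|_{W^{2,1}(\mathbb R)}.$$
Use this on almost every line with $a=g(\cdot+\zeta)-g$. Integrate in $\xi'$ and rescale time by $|\zeta|$. This gives
$$
\|K_\zeta(\cdot,y)\|_1\le C_d\,\kappa\langle y\rangle^{1/2}\,\frac{\|g(\cdot+\zeta)-g\|_{W^{2,1}}}{|\zeta|}\le C_d\,\kappa\langle y\rangle^{1/2}\|\nabla g\|_{W^{2,1}}.\qquad∎
$$

## 5. Interaction with the background

Hats denote Fourier transforms in $x$. Since the $Y_\xi$ are plane waves, the definitions give
$$
\widehat{B(Y,u)}(t,z,\zeta)=\int f(\xi)\,e^{it\theta(\xi)-i\xi\cdot z}\,\hat u_\xi(t,\xi+\zeta)\,d\xi,\tag{11}
$$
$$
\widehat{N(V)Y_\xi}(t,\xi+\zeta)=f(\xi)e^{-it\theta(\xi)}\sigma(t,\zeta,\xi),\tag{12}
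$$
where
$$
\sigma(t,\zeta,\xi)=\int\big[e^{i\zeta\cdot z}\,\hat V(t,0,\zeta)-e^{i\xi\cdot z}\,\hat V(t,z,\zeta)\big]\,w(dz).
$$

**Lemma 5 (smoothing).** *Uniformly over bounded intervals $I$,*
$$
\|B(Y,S(t)h)\|_{L^2\mathcal E}\lesssim\|h\|_{\mathcal K},\tag{13}
$$
$$
\Big\|\int_IS(-t)N(V)Y\,dt\Big\|_{\mathcal H}\lesssim\|V\|_{L^2(I;\mathcal E)}.\tag{14}
$$

*Proof.* For $u=S(t)h$, the right side of (11) is $A_\zeta b(t)$ with $b(\xi)=e^{-i\xi\cdot z}\langle\xi\rangle^{-s}\hat h_\xi(\xi+\zeta)$. By (8), for every $z$,
$$
\|B(Y,S(t)h)(z)\|_{L^2E}^2\lesssim\iint\frac{|\zeta|^{-1}+\langle\zeta\rangle^{2s}}{|\zeta|\,\langle\xi\rangle^{2s}}\,|\hat h_\xi(\xi+\zeta)|^2\,d\xi\,d\zeta .
$$
The weight is $\lesssim|\zeta|^{-2}$ for $|\zeta|\le1$. For $|\zeta|\ge1$ it is $\lesssim\langle\xi+\zeta\rangle^{2s}$, since $\langle\zeta\rangle\lesssim\langle\xi\rangle\langle\xi+\zeta\rangle$. This proves (13).

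Now let $h$ denote the integral in (14). By (12),
$$\hat h_\xi(\xi+\zeta)=f(\xi)\int_Ie^{it\phi_\zeta(\xi)}\sigma(t,\zeta,\xi)\,dt .$$
Consequently,
$$
\langle\xi+\zeta\rangle^s|\hat h_\xi(\xi+\zeta)|\lesssim\langle\zeta\rangle^s\int\big|A_\zeta^*\big[1_I\hat V(\cdot,z,\zeta)\big](\xi)\big|\,\mu(dz).
$$
Take the $L^2_{\xi,\zeta}$ norm. Then (14) follows from (8) and the bound $|\zeta|^{-1}\langle\zeta\rangle^{2s}\lesssim|\zeta|^{-1}+\langle\zeta\rangle^{2s}$. ∎

The next lemma is the only place where (H3) is used.

**Lemma 6 (linear response).** *If $c_d$ is small enough, then for all $V=V^*\in L^2\mathcal E$,*
$$\|\Gamma\mathcal D(N(V)Y)\|_{L^2\mathcal E}\le\tfrac14\|V\|_{L^2\mathcal E}.$$

*Proof.* Let $G=B(Y,\mathcal D(N(V)Y))$. We must estimate $Q=G+G^*$. By (11) and (12),
$$
\hat G(t,y,\zeta)=-i\int_0^t\!\!\int g(\xi)\,e^{-i\xi\cdot y-i(t-\tau)\phi_\zeta(\xi)}\,\sigma(\tau,\zeta,\xi)\,d\xi\,d\tau.\tag{15}
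$$
The integrals converge absolutely for almost every $\zeta$, because $g\in L^1$.

On the Fourier side the involution reads $\widehat{G^*}(t,y,\zeta)=e^{i\zeta\cdot y}\,\overline{\hat G(t,-y,-\zeta)}$. In particular, $V=V^*$ means that $\overline{\hat V(\tau,z,-\zeta)}=e^{i\zeta\cdot z}\hat V(\tau,-z,\zeta)$. Since $w$ is real and even, this gives
$$\overline{\sigma(\tau,-\zeta,\xi+\zeta)}=\sigma(\tau,\zeta,\xi).$$
Also $\phi_{-\zeta}(\xi+\zeta)=-\phi_\zeta(\xi)$. The substitution $\xi\mapsto\xi+\zeta$ therefore shows that $\widehat{G^*}$ is given by (15) with $g(\xi)$ replaced by $-g(\xi+\zeta)$. Adding the two expressions,
$$
\hat Q(t,y,\zeta)=i\int_0^t\!\!\int\Big[e^{i\zeta\cdot z}K_\zeta(t-\tau,-y)\hat V(\tau,0,\zeta)-K_\zeta(t-\tau,z-y)\hat V(\tau,z,\zeta)\Big]w(dz)\,d\tau .
$$
Apply Young's inequality in $t$ with (9), and then take the weighted $L^2_\zeta$ norm. By Minkowski's inequality,
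$$
\|Q(y)\|_{L^2E}\le C_d\,\kappa\,\|\nabla g\|_{W^{2,1}}\int\langle z-y\rangle^{1/2}\,\|V(z)\|_{L^2E}\,\mu(dz).
$$
We have $\langle z-y\rangle\le2\langle y\rangle\langle z\rangle$ and $\int\langle z\rangle\,d\mu\le2\|\langle z\rangle w\|$. Using Cauchy–Schwarz in $z$ and taking the $L^2(\mu)$ norm in $y$, we obtain
$$
\|Q\|_{L^2\mathcal E}\le C_d\,\kappa\,\|\nabla g\|_{W^{2,1}}\,\|\langle z\rangle w\|\,\|V\|_{L^2\mathcal E}\le C_d\,c_d\,\|V\|_{L^2\mathcal E}.
$$
Choose $c_d=1/(4C_d)$. ∎

## 6. Proof of the theorem

**Linear estimates.** We apply Lemma 3 to profiles $h(t)=S(-t)u(t)$, with two choices of $T$:

* $T(t)=S(t)$, with $q=4$, $\mathcal B=\mathcal H$, $\mathcal A=\mathcal W$ and $\mathcal A_0=\mathcal W+\mathcal H$. The hypothesis on $T$ is (6).
* $T(t)=B(Y(t),S(t)\,\cdot)$, with $q=2$, $\mathcal B=\mathcal K$, $\mathcal A=\mathcal E$ and $\mathcal A_0=L^2(\mu;L^2)$. The hypothesis on $T$ is (13).

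For $u=S(t)h_0+\mathcal DF$, estimate (7) controls the increments of the profile in $\mathcal K$, with $p=\frac43$. Both choices apply. Since $\Gamma u=B(Y,u)+B(Y,u)^*$, we get
$$
\|u\|_{L^4\mathcal W}+\|\Gamma u\|_{L^2\mathcal E}\lesssim\|h_0\|_{\mathcal K}+\|F\|_{L^{4/3}\mathcal F}.\tag{16}
$$
For $u=\mathcal D(N(V)Y)$, estimate (14) controls the increments in $\mathcal H$, with $p=2$. The first choice gives, for some $C_0>0$,
$$
\|\mathcal D(N(V)Y)\|_{L^4\mathcal W}\le C_0\|V\|_{L^2\mathcal E}.\tag{17}
$$

**Contraction.** Let $\mathcal X$ be the real vector space of all $Z\in L^4\mathcal W$ with $\Gamma Z\in L^2\mathcal E$, normed by
$$
\|Z\|_{\mathcal X}=\frac1{4C_0}\|Z\|_{L^4\mathcal W}+\|\Gamma Z\|_{L^2\mathcal E}.
$$
It is complete, because $\Gamma$ is continuous from $L^4\mathcal W$ to $L^4L^2(\mu;L^r)$. By (17) and Lemma 6,
$$
\|\mathcal D(N(V)Y)\|_{\mathcal X}\le\tfrac12\|V\|_{L^2\mathcal E}\qquad\text{whenever }V=V^*.\tag{18}
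$$

Let $Z,Z'$ lie in the closed ball of radius $\rho\le1$ in $\mathcal X$. Lemma 1 and Hölder's inequality in time give
$$
\|V[Z]-V[Z']\|_{L^2\mathcal E}\le(1+C\rho)\|Z-Z'\|_{\mathcal X},
$$
$$
\|N(V[Z])Z-N(V[Z'])Z'\|_{L^{4/3}\mathcal F}\le C\rho\,\|Z-Z'\|_{\mathcal X}.
$$
By (16), (18) and (5), the map $\Phi$ in (3) therefore satisfies
$$
\|\Phi(Z)-\Phi(Z')\|_{\mathcal X}\le\big(\tfrac12+C_1\rho\big)\|Z-Z'\|_{\mathcal X},\qquad \|\Phi(0)\|_{\mathcal X}\le C_1\delta .
$$
Choose $\rho$ with $C_1\rho\le\frac14$, and then $\delta$ with $C_1\delta\le\rho/4$. Then $\Phi$ maps the ball to itself and is a contraction. Its fixed point $Z$ solves (3).

**Continuity and scattering.** By (3), (7) and (14), the profile $h(t)=S(-t)Z(t)$ satisfies $h(0)=Z_0$ and
$$
\|h(t')-h(t)\|_{\mathcal H}\lesssim\|V[Z]\|_{L^2((t,t');\mathcal E)}+\|N(V[Z])Z\|_{L^{4/3}((t,t');\mathcal F)}.
$$
Both norms on the right are finite on $\mathbb R_+$. Hence $h$ is continuous in $\mathcal H$ and has a limit $Z_+$ as $t\to+\infty$. Since $S$ is a strongly continuous unitary group on $\mathcal H$, we have $Z\in C(\mathbb R_+;\mathcal H)$ and $\|Z(t)-S(t)Z_+\|_{\mathcal H}\to0$.

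Repeating the argument for $t\le0$ and applying the isometry $J$ completes the proof. ∎

## 7. Complement: unconditional uniqueness

The following result shows that our solution does not depend on the choice of $J$, and that it coincides with the solution of [5]. The argument is the standard one for critical NLS; see [7] and the references there.

**Proposition.** *Let $d\ge4$, let $w$ be a real even finite measure, and let $f\in L^2$. Suppose $X=Y_f+Z$ and $X'=Y_f+Z'$ solve (1) on a compact interval $I$, with $Z,Z'\in C(I;L^2(\Omega;H^s))$. If they agree at one time, they agree on $I$.*

*Proof.* Write $\mathcal L^p=L^p(\mathbb R^d;L^2(\Omega))$. By Sobolev's and Minkowski's inequalities, $Z,Z'\in C(I;\mathcal L^2\cap\mathcal L^d)$.

We use the endpoint Strichartz estimate [10]: if $(i\partial_t+\Delta)u=F_1+F_2$ and $u(t_0)=0$, then
$$
n:=\|u\|_{L^\infty_t\mathcal L^2}+\|u\|_{L^2_t\mathcal L^{2d/(d-2)}}\lesssim\|F_1\|_{L^1_t\mathcal L^2}+\|F_2\|_{L^2_t\mathcal L^{2d/(d+2)}}.
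$$
This version follows from the scalar one by Minkowski's inequality. Apply it to $u=X-X'$ on a subinterval of length $T$ containing a time at which $u$ vanishes. Here $n<\infty$, because $2d/(d-2)\le d$. The forcing is a sum of three trilinear terms, each with one factor $u$ and two factors from $\{X,X'\}$.

Fix $\eta>0$. The trajectories of $Z$ and $Z'$ are compact in $\mathcal L^d$. By truncation, each of $X,X'$ is thus the sum of a part with $L^\infty_I\mathcal L^d$ norm at most $\eta$ and a part with $L_I^\infty\mathcal L^\infty$ norm at most some $R_\eta$. Put the terms with two small factors in $F_2$ and the others in $F_1$. Hölder's inequality gives
$$n\lesssim\big(\eta^2+\eta R_\eta T^{1/2}+R_\eta^2T\big)\,n .$$
Choosing first $\eta$ and then $T$ small forces $n=0$. Finitely many such steps cover $I$. ∎
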